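\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ie}{\mathbb{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{A solvability criterion for conformal Killing graphs with prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the solvability of the Dirichlet problem for conformal Killing graphs with prescribed mean curvature. The Ricci curvature is unrestricted, the orthogonal distribution need not be integrable, and the conformal factor may depend on all variables. The structure inequality that we assume is shown to be equivalent to local solvability. For radial graphs in Euclidean and hyperbolic space, the only obstruction besides Serrin's condition is that the cone over the boundary minimizes area on the side of the domain.
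\end{abstract}

\section{Introduction}

The purpose of this paper is to decide when the Dirichlet problem for graphs with prescribed mean curvature along a conformal Killing field can be solved. Extending \cite{AD} and \cite{DHL}, Dajczer and de Lira \cite{DL} considered the field $\partial_t$ in the metrics
\begin{equation}\label{sep}
\bar g=\lambda^2(t)\big(\psi^2(x)\,\dd t^2+g_M\big),\qquad \lambda(0)=1,\quad\lambda_t\ge0,\quad(\lambda_t/\lambda)_t\ge0 .
\end{equation}
They solved the problem for all nonpositive data on the boundary $\Gamma$ of a domain $\Omega\subset M^n$, provided that $\inf_\Gamma H_K>H\ge0$ and
\begin{equation}\label{ric}
\Ric^{rad}_{\bar M}\ge-n\inf_\Gamma H_K^2 .
\end{equation}
Here $H_K$ is the inward mean curvature of the cylinder $K$ formed by the flow lines through $\Gamma$. The Ricci curvature is taken in the directions of the minimizing geodesics to $\Gamma$.

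Other sufficient conditions have appeared since. Gao and Zhou \cite{GZ} treated $H=0$ and $\psi=1$, with $\lambda_t/\lambda$ positive and bounded near $-\infty$, on mean convex domains whose closure contains no closed minimal hypersurface. Zhou \cite{Zh} extended this kind of hypothesis to a large class of equations. For Killing fields and Riemannian products see \cite{DL2}, \cite{Al} and \cite{AS1}; in products the necessity of the boundary condition is studied in \cite{AS2}. We replace (\ref{ric}) by a condition that is both necessary and sufficient, and we do so in ambient spaces much more general than (\ref{sep}).

We begin with the setting. Let $(\bar M^{n+1},\bar g)$, $n\ge2$, carry a vector field $Y$ without zeros such that $\pounds_Y\bar g=2\rho\bar g$. Let $M^n$ be a hypersurface transverse to $Y$ on which the flow is defined for $t\in\Ie=(-\infty,a)$, $a>0$. Pulling back by the flow, we assume that $\bar M=\Ie\times M$ and $Y=\partial_t$. The metric $g=|Y|^{-2}\bar g$ is invariant under the flow, so that
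$$
\bar g=e^{2\ell}g,\qquad \ell=\log|Y|,\qquad g=(\dd t+\omega)^2+\sigma
$$
for a one-form $\omega$ and a metric $\sigma$ on $M$. Unless otherwise stated, norms, operators and measures on $M$ refer to $\sigma$. We identify $\omega$ with a vector field and write $Dv=\nabla v+\omega$.

Let $\Omega\subset M$ be a relatively compact $C^{2,\alpha}$ domain with boundary $\Gamma\ne\emptyset$, and let $H=H(t,x)$ be locally Lipschitz (see Remark \ref{holder}). Graphs $\{t=z(x)\}$ are oriented towards increasing $t$, and $H_M$ is the mean curvature of $M=\{t=0\}$. A \emph{solution} with boundary data $\phi\in C^{2,\alpha}(\Gamma)$ is a function $z\in C^{2,\alpha}(\bar\Omega)$ with $z|_\Gamma=\phi$ whose graph has mean curvature $H$. We consider the following assumptions on $\mathcal C=(-\infty,0]\times\bar\Omega$, where $\bar\nabla^\perp\rho$ is the part of the gradient of $\rho$ orthogonal to $Y$.
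\begin{itemize}
\item[(A)] $Y(H)+\rho H\ge|\bar\nabla^\perp\rho|$ almost everywhere.
\item[(B)] $H\ge0$, and $H\ge H_M$ at $t=0$.
\item[(C)] $\rho_\infty:=\inf_{\mathcal C}\rho\ge0$, and $\rho\to\rho_\infty$ uniformly as $t\to-\infty$.
\end{itemize}
Given (A) and (B), assumption (C) holds whenever $\rho\ge0$ and $Y(\rho)\ge0$. All three hold for the metrics (\ref{sep}) and any $H=H(x)\ge0$.

Fix $x_0\in\Omega$. We will see that the limits
$$
k_\infty(x)=\lim_{t\to-\infty}n|Y|H(t,x),\qquad \ell_\infty(x)=\lim_{t\to-\infty}\big(\ell(t,x)-\ell(t,x_0)\big)
$$
exist. Let $\mathcal E$ be the family of subsets of $\Omega$ with positive measure and finite perimeter in $M$. We say that $E\in\mathcal E$ \emph{can be capped} if there is a Lipschitz function $v$ on $\bar\Omega$ such that
\begin{equation}\label{cap}
\int_E\Big(n\rho_\infty\sqrt{1+|Dv|^2}+k_\infty\Big)e^{n(\rho_\infty v+\ell_\infty)}<\int_{\partial^*E}e^{n(\rho_\infty v+\ell_\infty)},
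\end{equation}
where $\partial^*E$ is the reduced boundary in $M$.

This inequality refers to the metric $e^{2(\rho_\infty t+\ell_\infty)}g$, which is the rescaled limit of $\bar g$ at $t=-\infty$. If $\rho_\infty>0$ and $k_\infty=0$, it says that the graph of $v$ over $E$ has less area than the part of the cone over $\partial^*E$ lying below it. If $\rho_\infty=0$, it is a flux condition of the type used by Giusti \cite{Gi}.

\begin{theorem}\label{main}
Assume {\rm (A), (B)} and {\rm (C)}. Then the following are equivalent.
\begin{itemize}
\item[(i)] There is a solution $z\le0$ for every $\phi\in C^{2,\alpha}(\Gamma)$ with $\phi\le0$.
\item[(ii)] $H_K\ge H$ on $\Gamma$, and every set in $\mathcal E$ can be capped.
\end{itemize}
Moreover, if some set in $\mathcal E$ cannot be capped, there is no solution $z\le0$ for any data. If all of them can be capped, there is one for each $\phi\le0$ such that $H_K\ge H$ along the graph of $\phi$. It is unique if $Y(\rho)\ge0$.
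\end{theorem}

For the metrics (\ref{sep}) any leaf may be taken as $M$. Hence in that case the restriction $\phi\le0$ in the last existence statement is only a normalization.

The next result shows that (A) cannot be weakened. We call the Dirichlet problem \emph{locally solvable} if every point of $\bar M$ has an open neighborhood $J\times B$ with the following property: there is a solution for every $C^{2,\alpha}$ domain $\Omega\Subset B$ and every $C^{2,\alpha}$ function $\phi\colon\Gamma\to J$ along whose graph $H_K\ge|H|$.

\begin{theorem}\label{local}
Let $Y$ be any conformal Killing field without zeros and $H$ any locally Lipschitz function. The Dirichlet problem is locally solvable if and only if {\rm (A)} holds in $\bar M$.
\end{theorem}

In \cite{DL} the metrics with separated variables are described as the borderline for elliptic methods. By Theorem \ref{local} the borderline is (A), which allows many other spaces; see Examples \ref{ex}. The theorem also shows that Serrin's condition $H_K\ge|H|$ does not suffice for radial graphs with constant $H<0$. That sign is studied in \cite{CCO}, with the opposite orientation, assuming that a subsolution exists.

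For the spaces of \cite{DL} we obtain the following, where $\lambda_\infty=\lim_{t\to-\infty}\lambda\le1$. Part (d) contains the main theorem of that paper for Lipschitz $H$.

\begin{corollary}\label{corsep}
Let $\bar g$ be as in {\rm (\ref{sep})}, and let $H=H(x)\ge0$ satisfy $H_K\ge H$ on $\Gamma$. Then the Dirichlet problem has a unique solution for every $\phi\le0$
\begin{itemize}
\item[(a)] with no further condition, when $\lambda_\infty=\rho_\infty=0$;
\item[(b)] if and only if this is so for $H=0$, when $\lambda_\infty=0$;
\item[(c)] if and only if $n\lambda_\infty\int_E\psi H<\int_{\partial^*E}\psi$ in the metric $g_M$ for all $E\in\mathcal E$, when $\lambda_\infty>0$;
\item[(d)] whenever {\rm (\ref{ric})} holds and $\inf_\Gamma H_K>\lambda_\infty\sup H$.
\end{itemize}
\end{corollary}

For radial graphs it suffices to test the single set $E=\Omega$. This completes the existence theorem of Serrin \cite{Se} for such graphs. We call $\Omega\subset\Sp^n$ \emph{exceptional} if the perimeter of the solid Euclidean cone over $\Omega$ cannot be decreased by removing a bounded set from it.

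\begin{corollary}\label{radial}
Consider radial graphs in $\R^{n+1}$ or $\Hy^{n+1}$ over a $C^{2,\alpha}$ domain $\Omega$ of a geodesic sphere, identified with $\Sp^n$, and let $H=H(x)\ge0$. There is a solution for every $\phi\le0$ if and only if $H_K\ge H$ on $\Gamma$ and $\Omega$ is not exceptional. A mean convex exceptional domain has minimal boundary, and for $n\le6$ it is a hemisphere.
\end{corollary}

For instance, minimal radial graphs with arbitrary data exist over the solid torus in $\Sp^3$ bounded by the Clifford torus. This domain is excluded in \cite{DL}, \cite{GZ} and \cite{Zh}. On the other hand, there are none over a domain of $\Sp^7$ bounded by the link of the Simons cone, which is minimizing \cite{BDG}. Nonexistence for the hemisphere was noted in \cite{GZ}.

\section{Preliminaries}

We identify vectors on $M$ with their lifts orthogonal to $Y$. The conformal Killing equation gives $\ell_t=\rho$. Set
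$$
b=n\rho,\qquad \xi=n(\nabla\ell-\rho\,\omega),\qquad k=n|Y|H,
$$
where $\nabla$ is taken at fixed $t$. The $g$-gradient of $n\ell$ is then $bY+\xi$. Let $S$ be a hypersurface with $g$-unit normal $N$ and mean curvature $H_S$ in $\bar g$. The formula for a conformal change of metric reads
\begin{equation}\label{conf}
n|Y|(H_S-H)=-\dv_gN-g(bY+\xi,N)-k .
\end{equation}
We have $k_t=n|Y|(Y(H)+\rho H)$ and $|\xi_t|=n|Y||\bar\nabla^\perp\rho|$. Hence (A) means that $k_t\ge|\xi_t|$, that is,
\begin{equation}\label{mono}
t\mapsto k(t,x)+\<\xi(t,x),e\>\ \text{ is nondecreasing for all } e\in T_xM,\ |e|\le1 .
\end{equation}

Assume (A) and (B). As $t\to-\infty$, the function $k\ge0$ decreases to a limit $k_\infty$. Therefore $k$ and $\xi$ are bounded on $\mathcal C$, and $\xi$ has a pointwise limit $\xi_\infty$ with
\begin{equation}\label{xi}
|\xi-\xi_\infty|\le k-k_\infty .
\end{equation}
If (C) holds, then $n\nabla\ell=\xi+b\,\omega$ is bounded and converges pointwise. Integrating along paths, we see that $\ell_\infty$ exists, is Lipschitz, and satisfies
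\begin{equation}\label{linf}
n\nabla\ell_\infty=\xi_\infty+c\,\omega\quad\text{a.e.},\qquad c:=n\rho_\infty .
\end{equation}
Suppose instead that $\rho\ge0$ and $Y(\rho)\ge0$. Then $\rho$, and hence $\nabla\ell$, is bounded on $\mathcal C$. Thus $\lim_{t\to-\infty}\rho=\lim_{t\to-\infty}\ell/t$ does not depend on $x$, and (C) follows from Dini's theorem.

\begin{examples}\label{ex}{\em
Assumptions (A), (B), (C) and $Y(\rho)\ge0$ hold in the following cases, which are not covered by \cite{DL}.

(a) In $\R^{n+1}\setminus\{0\}$, let $Y$ be the position field plus a nonzero infinitesimal rotation, $M=\Sp^n$, and $H\ge0$ constant along the flow. Here $\rho=1$ and $Y^\perp$ is not integrable.

(b) In polar coordinates of $\Hy^{n+1}$, let $Y$ be $\sinh r\,\partial_r$ plus a nonzero infinitesimal rotation about the pole, $M$ a sphere $\{r=r_0\}$, and $H\ge1$ constant. Here $\rho=\cosh r$, so $|\bar\nabla\rho|<\rho H$.

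(c) Let $\omega=0$ and $\ell=t+e^{2t}\beta(x)$ with $\beta\ge0$ nonconstant. Then $\rho\ge1$ and $|\bar\nabla^\perp\rho|\le2|\nabla\beta|$ on $\mathcal C$, so any constant $H\ge2\sup|\nabla\beta|$ is allowed.
}\end{examples}

We use standard facts about sets of finite perimeter \cite{Ma}, and write $P(E)$ for the perimeter in $M$. Since $\Omega$ is connected and $\Gamma\ne\emptyset$, we have
\begin{equation}\label{iso}
|E|^{1-1/n}\le C\,P(E)\quad\text{for all }E\in\mathcal E .
\end{equation}

\section{Graphs and Killing cylinders}

For a function $z$ set
$$
W=\sqrt{1+|Dz|^2},\qquad \Theta=1/W,\qquad X=Dz/W .
$$
The $g$-unit normal to its graph is $N=\Theta Y-X$. By (\ref{conf}), the graph has mean curvature $H$ if and only if
\begin{equation}\label{eq}
\Q[z]:=\dv X+\<\xi,X\>-b\,\Theta-k=0,
\end{equation}
where the coefficients are evaluated at $(z(x),x)$. With $a^{ij}=\sigma^{ij}-X^iX^j$ we have
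\begin{equation}\label{nondiv}
W\Q[z]=a^{ij}\nabla_i(Dz)_j+\<\xi,Dz\>-b-kW .
\end{equation}

Let $d$ be the distance to $\Gamma$, which is $C^2$ in a collar of $\Gamma$ in $\bar\Omega$. In this collar put
$$
\kappa(t,x)=-\Delta d-\<\xi,\nabla d\> .
$$
By (\ref{conf}) we have $\kappa=n|Y|H_K$ on $K$. Thus $H_K\ge|H|$ means $\kappa\ge|k|$. By (\ref{mono}), the function $\kappa-k$ is nonincreasing in $t$.

\begin{lemma}\label{steep}
Let $w=w_0+G(d)$ in the collar. Where $p=-G'\ge1$, the quantities associated with $w$ satisfy
$$
X=-\nabla d+O(1/p),\quad \Theta=O(1/p),\quad \dv X=-\Delta d+\vartheta\,G''/p^3+O(1/p),
$$
with $1/C\le\vartheta\le C$. The constants depend only on $\Omega$ and $|Dw_0|_{C^1}$.
\end{lemma}

\proof Put $Z=Dw_0$. Then $Dw=Z-p\nabla d$ and $1\le W=p+O(1)$. Moreover,
$$
a^{ij}d_id_j=\frac{1+|Z|^2-\<Z,\nabla d\>^2}{W^2},\qquad a^{ij}d_{;ij}=\Delta d-\frac{\nabla^2d(Z,Z)}{W^2}.
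$$
Now use $W\dv X=a^{ij}(\nabla_iZ_j-p\,d_{;ij}+G''d_id_j)$.\qed

\section{The proof of Theorem \ref{main}}

In the next result, and in Sections \ref{sbdry} and \ref{sint}, the coefficients $k,\xi,b$ need not come from a metric. No monotonicity is required of $b$.

\begin{proposition}\label{barriers}
Let $J$ be a compact interval, and let $k,\xi,b$ be Lipschitz on $J\times\bar\Omega$ and satisfy {\rm (\ref{mono})}. Let $v_-\le v_+$ be $C^2$ functions from $\bar\Omega$ to $J$ with $\Q[v_-]\ge0\ge\Q[v_+]$. Suppose that $\phi\in C^{2,\alpha}(\Gamma)$ satisfies $v_-\le\phi\le v_+$, and that $\kappa\ge|k|$ along its graph. Then {\rm (\ref{eq})} has a solution $z\in C^{2,\alpha}(\bar\Omega)$ with $z|_\Gamma=\phi$ and $v_-\le z\le v_+$.
\end{proposition}

\proof Extend $k$ and $\xi$ continuously to $\R\times\bar\Omega$, independent of $t$ on each side of $J$. Replace $b$ by
$$
\tilde b(t,x)=b(\hat t,x)+t-\hat t,\qquad \hat t=\max\{v_-(x),\min\{t,v_+(x)\}\}.
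$$
Let $z$ solve the modified problem. At a positive maximum of $v_--z$, condition (\ref{mono}) would give $\Q[v_-]\le-(v_--z)\Theta<0$. Hence $z\ge v_-$, and likewise $z\le v_+$. It therefore suffices to solve the modified problem.

Extend $\phi$ to $\bar\Omega$. For $\tau\in[0,1]$ consider (\ref{eq}) with boundary data $\tau\phi$ and with $\omega,k,\xi,b$ replaced by $\tau\omega$ and
\begin{align*}
k_\tau&=\tau k(t+(1-\tau)\phi(x),x),\\
\xi_\tau&=\tau\xi(t+(1-\tau)\phi(x),x)+(1-\tau)\xi(\phi(x),x),\\
b_\tau&=t+\tau(\tilde b-t).
\end{align*}
These coefficients are uniformly Lipschitz and satisfy (\ref{mono}). Along the graph of $\tau\phi$ they satisfy $\kappa_\tau\ge|k_\tau|$. Also $k_\tau$, $\xi_\tau$ and $b_\tau-t$ are uniformly bounded. Evaluating (\ref{nondiv}) at interior extrema therefore bounds $|z|$ for all solutions, uniformly in $\tau$. Propositions \ref{C1b} and \ref{C1i} below then bound $|\nabla z|$, and \cite[Theorem 13.7]{GT} gives a bound in some $C^{1,\beta}(\bar\Omega)$.

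For $w\in C^{1,\beta}(\bar\Omega)$, let $z=T(w,\tau)$ solve the linear problem
$$
a^{ij}\nabla_i(\nabla z+\tau\omega)_j+\<\xi_\tau,\nabla z+\tau\omega\>-z=b_\tau-w+k_\tau W,\qquad z|_\Gamma=\tau\phi,
$$
in which $a^{ij},\xi_\tau,b_\tau,k_\tau,W$ are computed from $w$. By Schauder theory $T$ is continuous and compact, and $T(\cdot,0)=0$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a fixed point for $\tau=1$, and this lies in $C^{2,\alpha}(\bar\Omega)$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Let $\phi\le0$ be such that $H_K\ge H$ along its graph. If $H_K\ge H$ on $\Gamma$, this holds for every $\phi\le0$, because $\kappa-k$ is nonincreasing in $t$.

We use a variant of the regularization of Schoen and Yau \cite{SY} and Zhou \cite{Zh}. For $j\ge1$, replace $b$ by
$$
b_j=b+\min\{t+j,0\}.
$$
By (B) we may take $v_+=0$ in Proposition \ref{barriers}. Since $k,\xi,b$ are bounded on $\mathcal C$, a sufficiently negative constant serves as $v_-$. We obtain solutions $z_j\le0$ of the regularized problems with data $\phi$. If $z_j\ge-j$ for some $j$, then $z_j$ solves the original problem. Otherwise, Proposition \ref{C0} produces a set that cannot be capped. This proves the existence statements.

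The nonexistence statements are Propositions \ref{neccap} and \ref{necserrin}. Finally, if $Y(\rho)\ge0$, then by (\ref{mono}) the lower order part of (\ref{nondiv}) is nonincreasing in $z$. Uniqueness follows from the comparison principle.\qed

\section{Height estimates}

In this section we show that the capping condition controls the height. Let $z\le0$ solve (\ref{eq}), let $v$ be Lipschitz, and put $f=e^{n(\rho_\infty v+\ell_\infty)}$. By (\ref{linf}) we have $\nabla f=f(cDv+\xi_\infty)$. Hence the field $X$ of $z$ satisfies
\begin{equation}\label{key}
\dv(fX)=f\big(k+\<\xi_\infty-\xi,X\>+b\,\Theta+c\<Dv,X\>\big)\quad\text{a.e.}
\end{equation}
The same holds for $z_j$, with $b_j\le b$ in place of $b$.

\begin{proposition}\label{neccap}
If there is a solution $z\le0$, then every set in $\mathcal E$ can be capped.
\end{proposition}

\proof Take $v=z$. From (\ref{key}), (\ref{xi}) and $b\ge c$ we get $\dv(fX)\ge f(k_\infty+cW)$. Integrate over $E$, and use $\sup|X|<1$ and $P(E)>0$.\qed

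\begin{proposition}\label{C0}
Suppose that $\min z_j<-j$ for all $j$. Then, along a subsequence, there are open unit intervals $I_j\subset[-2j/3,-j/3]$ and $t_j\in I_j$ such that
\begin{equation}\label{slab}
|\{z_j\in I_j\}|\to0,\qquad \int_{\{z_j\in I_j\}}W\le C,
\end{equation}
and the sets $\{z_j<t_j\}$ converge in measure to a set $E\in\mathcal E$ that cannot be capped.
\end{proposition}

\proof All constants below are independent of $j$. Write $z=z_j$, $E_t=\{z<t\}$ and $V(t)=|E_t|$. For almost every $t<\min\phi$, the set $E_t\Subset\Omega$ has finite perimeter and outer normal $\nu=\nabla z/|\nabla z|$. Put
$$
\delta(t)=\int_{\partial^*E_t}(1-\<X,\nu\>).
$$
We have $\<X,\nabla z\>\ge|Dz|-1-|\omega|\ge|\nabla z|-C$. Thus the coarea formula yields
\begin{equation}\label{defect}
\int_s^t\delta\le C\,(V(t)-V(s)),\qquad s<t<\min\phi .
\end{equation}
The equation gives $\dv X\le C$, and therefore
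\begin{equation}\label{per}
P(E_t)=\delta(t)+\int_{E_t}\dv X\le\delta(t)+CV(t).
\end{equation}
By (\ref{iso}), (\ref{defect}) and (\ref{per}), we have $V^{1-1/n}\le C(V'+V)$ almost everywhere. So there is $V_0>0$ such that $(V^{1/n})'\ge1/C$ at almost all $t<\min\phi$ with $0<V(t)\le V_0$. Since $V$ is nondecreasing and $V(-j)>0$, it follows that $V(-2j/3)\ge V_0$ for large $j$.

As $V\le|\Omega|$, there is a unit interval $I_j\subset[-2j/3,-j/3]$ across which $V$ increases by at most $C/j$. Then (\ref{slab}) follows from (\ref{defect}), (\ref{per}) and the coarea formula. Moreover, we can pick $t_j\in I_j$ with $\delta(t_j)\le C/j$. The sets $E^j=\{z_j<t_j\}$ have measure at least $V_0$ and bounded perimeter. Hence a subsequence converges to some $E\in\mathcal E$.

Let $v$ be any Lipschitz function. Since $\Theta^2+|X|^2=1$, we have $\Theta+\<Dv,X\>\le\sqrt{1+|Dv|^2}$. Therefore (\ref{key}) and (\ref{xi}) give, on $E^j$,
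$$
\dv(fX)\le f\big(k_\infty+c\sqrt{1+|Dv|^2}+\epsilon_j\big),
$$
where $\epsilon_j=2(k(t_j,\cdot)-k_\infty)+\sup_{t\le t_j}(b-c)$. The functions $\epsilon_j$ are uniformly bounded and tend to zero pointwise. Integrating over $E^j$, we obtain
$$
\int_{\partial^*E^j}f\le\delta(t_j)\sup f+\int_{E^j}f\big(k_\infty+c\sqrt{1+|Dv|^2}\big)+o(1).
$$
The left side is lower semicontinuous under convergence in measure. Thus (\ref{cap}) fails for $E$ and every $v$.\qed

\section{Boundary gradient estimates}\label{sbdry}

In this section and the next, $k,\xi,b$ are Lipschitz on $\R\times\bar\Omega$ and satisfy (\ref{mono}), and $z\in C^2(\bar\Omega)$ solves (\ref{eq}) with $z=\phi$ on $\Gamma$. Constants depend only on $\Omega$, on bounds for $|z|$, $|\phi|_{C^2}$ and $|\omega|_{C^2}$, and on the Lipschitz norms of the coefficients over a bounded range of $t$. The barriers below are those of Serrin \cite{Se}.

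\begin{proposition}\label{C1b}
If $\kappa\ge|k|$ along the graph of $\phi$, then $\sup_\Gamma|\nabla z|\le C$.
\end{proposition}

\proof Extend $\phi$ to $\bar\Omega$ and let $w=\phi+G(d)$, where $G=-\Lambda^{-1}\log(1+\mu d)$ and $\Lambda\ge1$. Then $p=-G'$ satisfies $G''=\Lambda p^2$ and $pd\le1$. Given $\Lambda$, take a collar of width $d_1\le1/(2\Lambda)$. Then take $\mu\ge1/d_1$ so large that $w\le z$ on $\{d=d_1\}$. In this collar $p\ge1$.

By the Riccati equation, $\Delta d$ has bounded derivative along the normal geodesics. Hence
$$
(\kappa-k)(\phi(x),x)\ge-Cd\ge-C/p .
$$
Suppose that $w-z$ has a positive maximum in the collar. It is attained at an interior point, where $z<\phi$, $\nabla z=\nabla w$ and $\nabla^2z\ge\nabla^2w$. By (\ref{mono}) and Lemma \ref{steep}, at this point
$$
0=\Q[z]\ge(\kappa-k)(\phi(x),x)+\frac{\Lambda/C-C}{p}\ge\frac{\Lambda/C-2C}{p},
$$
with $C$ independent of $\Lambda$. This is impossible for large $\Lambda$, so $w\le z$.

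The function $-z$ solves (\ref{eq}) with the coefficients $-\omega$, $-k(-t,x)$, $\xi(-t,x)$ and $-b(-t,x)$, which satisfy the same hypotheses. This provides an upper barrier, and the estimate follows.\qed

\section{Interior gradient estimates}\label{sint}

We apply the maximum principle to the angle function, in the manner of \cite{Ko}.

\begin{proposition}\label{C1i}
We have $\sup_\Omega W\le C\sup_\Gamma W$.
\end{proposition}

\proof We work on the graph $\Sigma$ in the metric $g$, for which $Y$ is a unit Killing field. Let $\nabla^g$ be the connection of $g$, and extend $N$ to be invariant under the flow. By (\ref{eq}), the trace of the second fundamental form $A$ is
$$
\mathcal H=k+g(\xi,N)+b\,\Theta .
$$
This is Lipschitz, so $z\in W^{3,q}_{loc}$ for all $q<\infty$. Hence the Jacobi equation
\begin{equation}\label{jacobi}
\Delta_\Sigma\Theta=-Y^T(\mathcal H)-(|A|^2+\Ric_g(N,N))\Theta,\qquad Y^T=Y-\Theta N,
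\end{equation}
holds almost everywhere.

Fix a point $o\in\Sigma$ at which the restrictions of $k,\xi,b$ to $\Sigma$ are differentiable. Let $\xi^0$ be a vector field on $M$ that agrees with $\xi$ at $o$ and has $|\xi^0|_{C^1}\le C$. By (\ref{mono}), the function $k+g(\xi-\xi^0,N)$ is nondecreasing along $Y$. Since $|Y^T-Y|_g=\Theta$ and $\xi-\xi^0$ vanishes at $o$, we get
$$
Y^T\big(k+g(\xi-\xi^0,N)\big)\ge-C\Theta\quad\text{at }o .
$$
The symmetry of $A$ and the Killing equation give
$$
Y^Tg(\xi^0,N)=g([Y,\xi^0],N)-\Theta\,g(\nabla^g_N\xi^0,N)+g(\xi^0,\nabla^\Sigma\Theta),
$$
and $[Y,\xi^0]=0$. Also $|Y^T(b\,\Theta)|\le C\Theta+C|\nabla^\Sigma\Theta|$. Thus (\ref{jacobi}) yields
$$
\Delta_\Sigma\Theta\le C\Theta+C|\nabla^\Sigma\Theta|\quad\text{a.e.}
$$

Since $\mathcal H$ is bounded, $|\nabla^\Sigma t|+|\Delta_\Sigma t|\le C$. Therefore $\chi=\Lambda t-\log\Theta$, with $\Lambda\ge1$, satisfies
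\begin{equation}\label{chi}
\Delta_\Sigma\chi\ge|\nabla^\Sigma\log\Theta|^2-C|\nabla^\Sigma\log\Theta|-C\Lambda\quad\text{a.e.}
\end{equation}
From $Y^T(t)=1-\Theta N(t)$ we find $\Theta_0>0$ such that $|\nabla^\Sigma t|\ge1/2$ wherever $\Theta\le\Theta_0$. Suppose that $\chi$ attains its maximum at an interior point with $\Theta\le\Theta_0$. There $\nabla^\Sigma\log\Theta=\Lambda\nabla^\Sigma t$. For a large $\Lambda$, fixed in advance, the right side of (\ref{chi}) is then positive near this point. This contradicts the strong maximum principle \cite[Theorem 9.6]{GT}. So the maximum is attained on the boundary or where $\Theta>\Theta_0$, and the estimate follows.\qed

\section{Necessity of the assumptions}

We first complete the proof of Theorem \ref{main}. We follow the two steps of Serrin's argument \cite{Se}, with a barrier that needs no assumption on the curvature.

\begin{proposition}\label{necserrin}
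Assume {\rm (B)}. If $H_K<H$ at some $y\in\Gamma$, then there is $\phi\le0$ for which no solution $z\le0$ exists.
\end{proposition}

\proof Let $\Q^t$ denote $\Q$ with its coefficients evaluated at height $t$. Since $\bar\Omega$ is compact and connected with nonempty boundary, it carries a smooth function $\zeta$ without critical points. Put $v_0=-\epsilon e^{L\zeta}$, with $\epsilon=\epsilon(L)$ so small that $|v_0|+|\nabla v_0|\le1$. From (\ref{nondiv}) and $\Q[0]\le0$ we get
$$
W\Q^t[v_0]\le-\epsilon e^{L\zeta}(L^2/C-CL-C)\quad\text{for }v_0\le t\le0 .
$$
Fix $L$ and $\epsilon$ so that the right side is negative. Then choose $\delta>0$ so that both it and $v_0$ are at most $-2\delta$.

Let $s$ be the distance to $y$ and $B_r=\{s<r\}$. For small $\beta,R>0$ and $r<R/4$, define for $s>r$
$$
p(s)=\big((s/r)^{2\beta}-1\big)^{-1/2},\qquad G(s)=\int_s^\infty p\,\chi,\qquad v=v_0+G(s).
$$
Here $\chi$ is a cutoff function equal to $1$ on $[0,R/2]$ and to $0$ on $[R,\infty)$. Note that $-p'=\beta p(1+p^2)/s$. On $\{r<s\le R/2\}$, the formulas in the proof of Lemma \ref{steep} and the bound $\nabla^2s\ge(\sigma-\dd s^2)/2s$ show that the matrix $a^{ij}$ of $v$ satisfies
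$$
a^{ij}s_is_j\le C/(1+p^2),\qquad a^{ij}s_{;ij}\ge1/(Cs).
$$
The terms of (\ref{nondiv}) not involving the Hessian of $G(s)$ are globally Lipschitz in $Dv$. Hence, on this set and for $v_0\le t\le0$,
$$
W\Q^t[v]\le-2\delta+Cp+C\beta p/s-p/(Cs)<0
$$
once $\beta$ and $R$ are fixed small enough. As $r\to0$, we have $G(r)\to0$, and $G\to0$ in $C^2$ on $\{s\ge R/2\}$. So for small $r$ we have $v\le-\delta$ and $\Q^t[v]<0$ on all of $\Omega\setminus\bar B_r$.

Choose $\phi\le0$ with $\phi(y)=0$ and $\phi=-1$ outside $B_r$. Suppose that $z\le0$ is a solution. A positive maximum of $z-v$ on $\bar\Omega\setminus B_r$ cannot occur on $\Gamma$. It cannot occur on $\Omega\cap\partial B_r$, because $G'(r)=-\infty$. At an interior point it would give $0=\Q[z]\le\Q^{z(x)}[v]<0$. Thus $z\le-\delta$ on $\bar\Omega\cap\partial B_r$.

Next, take $\Lambda$ large and then $r$ so small that $\Lambda\sqrt r<\delta$. The maximum of $z+\Lambda\sqrt d$ on $\bar\Omega\cap\bar B_r$ is at least $z(y)=0$. It is therefore not attained on $\partial B_r$. Nor is it attained on $\Gamma\cap B_r$, where $\sqrt d$ has infinite slope. At an interior maximum point $x$ we have $z(x)\ge-\Lambda\sqrt r$. Lemma \ref{steep}, applied to $-\Lambda\sqrt d$, gives there
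$$
0=\Q[z]\le(\kappa-k)(z(x),x)+C/\Lambda^2+C\sqrt r/\Lambda .
$$
Since $(\kappa-k)(0,y)<0$, this is false for $\Lambda$ large and $r$ small.\qed

\noindent\emph{Proof of Theorem \ref{local}:} Assume (A). Given $(t_*,x_*)$, let $s$ be the distance to $x_*$ and take $\epsilon>0$ with $t_*+2\epsilon\in\Ie$. Put $v_\pm=t_*\pm(2\epsilon-\Lambda s^2)$. Choose $\Lambda$ large, and then a small ball $B$ about $x_*$ on which $\Lambda s\le1$ and $\Lambda s^2\le\epsilon$. By (\ref{nondiv}), $\Q[v_+]<0<\Q[v_-]$ on $B$. Proposition \ref{barriers} shows that $(t_*-\epsilon,t_*+\epsilon)\times B$ has the required property.

Conversely, suppose that (\ref{mono}) fails in a neighborhood $J\times B$. Then there are $x_*\in B$, a unit vector $e$, and $t_0<t_1<t_2<t_3$ in $J$ such that
$$
h(t)=k(t,x_*)+\<\xi(t,x_*),e\>\quad\text{satisfies}\quad h(t_1)>h(t_2).
$$
We construct data that would force the solution to overhang.

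Take normal coordinates $(x',x_n)$ at $x_*$ with $\partial_n=e$. Set $y'=x'/r$, $y_n=x_n/r^2$ and
$$
\Omega=\{|y'|^2+y_n^2/L^2<1\},\qquad L\ge\max_{[t_0,t_3]}|h|+1 .
$$
For $r\le1/L$, the Euclidean principal curvatures of this ellipsoid in the coordinates $x$ are at least $L$. We can thus fix $L$ so that $\kappa>|k|$ on $[t_0,t_3]\times\Gamma$ for all small $r$. Let $m=2(n-1)$, and fix $\epsilon\in(0,1)$ with $6m\epsilon<h(t_1)-h(t_2)$. Take a smooth $\phi\colon\Gamma\to[t_0,t_3]$ equal to $t_0$ where $y_n\ge\epsilon$ and to $t_3$ where $y_n\le-\epsilon$. Suppose that $z$ is a solution.

Choose smooth functions $h_\pm$ and $\beta\ge0$ on $[t_0,t_3]$ such that $0<\pm(h-h_\pm)<\epsilon$, $\beta(t_1)=\beta(t_2)=0$ and $\beta(t_0)=\beta(t_3)=2L$. On $[t_0,t_3]\times\bar\Omega$ define
$$
F_\pm=y_n+\frac{h_\pm(t)}{m}(1-|y'|^2)\mp\beta(t).
$$
The differential of $r^2F_\pm$ is $\dd x_n+O(r)$. Its $g$-Hessian is that of $x_n$ minus $(2h_\pm/m)\sum_{i<n}\dd x_i^2$, up to $O(r)$. The hypersurfaces $\{x_n=\mathrm{const}\}$ have $g$-mean curvature $O(r)$. So by (\ref{conf}) the level sets $S$ of $F_\pm$, oriented by the gradient, satisfy
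$$
n|Y|(H_S-H)=h_\pm-h+O(r).
$$
For small $r$ we conclude that $H_S<H$ for $F_+$ and $H_S>H$ for $F_-$.

We claim that $F_+\le2\epsilon$ on the compact set $\{t_0\le t\le\min(z,t_3)\}$. If $t=t_0$ or $t=t_3$, then $F_+<0$. At a point of this set over $\Gamma$ with $t>t_0$, we have $y_n<\epsilon$ and $1-|y'|^2\le|y_n|/L$. Hence $F_+\le y_n+|y_n|/2\le2\epsilon$ there. A maximum at any other point would lie on the graph of $z$, and a level set would touch the graph from above. This would give $H_S\ge H$, so the claim holds. In the same way, $F_-\ge-2\epsilon$ on $\{\max(z,t_0)\le t\le t_3\}$.

On the axis $y'=0$ it follows that
$$
z\ge t_1\ \Rightarrow\ y_n\le-\frac{h(t_1)}m+3\epsilon,\qquad z\le t_2\ \Rightarrow\ y_n\ge-\frac{h(t_2)}m-3\epsilon .
$$
The point of the axis with $y_n=-(h(t_1)+h(t_2))/2m$ lies in $\Omega$ and violates both conclusions. There $t_2<z<t_1$, which is absurd.\qed

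\section{Proof of the corollaries}

In both corollaries the comparison principle shows that solutions with $\phi\le0$ satisfy $z\le0$.
\medskip

\noindent\emph{Proof of Corollary \ref{corsep}:} Here $\omega=0$, $\sigma=\psi^{-2}g_M$, $k_\infty=n\lambda_\infty\psi H$, and $e^{\ell_\infty}$ is a constant multiple of $\psi$. In the metric $g_M$, which we use throughout this proof, (\ref{cap}) becomes
\begin{equation}\label{capsep}
\int_E\big(c\sqrt{\psi^{-2}+|\nabla v|^2}+n\lambda_\infty H\big)\psi e^{cv}<\int_{\partial^*E}\psi e^{cv}.
\end{equation}
Since $\lambda_\infty>0$ forces $c=0$, parts (a), (b) and (c) follow.

For (d), let $H_*=\inf_\Gamma H_K$ and let $d$ be the $g_M$-distance to $\Gamma$. On unit vectors tangent to $M$, the Ricci curvature of $\psi^2\dd t^2+g_M$ exceeds that of $\bar g$ by $\psi^{-2}(\rho_t+(n-1)\rho^2)\ge0$. As in \cite[Proposition 6]{DL}, the Riccati equation and (\ref{ric}) then show that the cylinders parallel to $K$ have mean curvature at least $H_*$. That is, $\dv(\psi\nabla d)\le-nH_*\psi$ off the cut locus, and hence in $\Omega$ in the sense of distributions.

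Take $v=-pd$ with $p>0$ constant. Test this inequality with $e^{cv}u$, where $0\le u\in C^\infty_c(\Omega)$ approximates the characteristic function of $E$ in $L^1$ and in total variation. We obtain
$$
\int_{\partial^*E}\psi e^{cv}\ge\int_E(cp+nH_*)\psi e^{cv}.
$$
Since $H_*>\lambda_\infty\sup H$, this gives (\ref{capsep}) for large $p$.\qed

\noindent\emph{Proof of Corollary \ref{radial}:} In both spaces $\sigma$ is the round metric, $\omega=0$, $\rho_\infty=1$ and $\ell_\infty=k_\infty=0$. With $f=e^{nv}$, inequality (\ref{cap}) reads
\begin{equation}\label{caprad}
\int_E\sqrt{n^2f^2+|\nabla f|^2}<\int_{\partial^*E}f .
\end{equation}

We first check that $\Omega$ can be capped if and only if it is not exceptional. If (\ref{caprad}) holds for $E=\Omega$, then removing the region below the graph of $v$ decreases the perimeter of the cone. Conversely, suppose that removing some bounded set decreases it. Approximating the characteristic function of that set, we find $0\le F\in C^1_c(\R\times\bar\Omega)$ with
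$$
\int_{\R\times\Omega}\sqrt{F_t^2+|\nabla F|^2}\,e^{nt}<\int_{\R\times\Gamma}Fe^{nt}.
$$
Let $f=\int Fe^{nt}\dd t$, so that $nf=-\int F_te^{nt}\dd t$. By Minkowski's inequality, $f$ satisfies (\ref{caprad}) for $E=\Omega$. So does the positive function $f+\epsilon$ for small $\epsilon$.

Now assume that $H_\Gamma\ge0$, as is the case when $H_K\ge H$, and that some set in $\mathcal E$ cannot be capped. We show that $\Omega$ cannot be capped and that $\Gamma$ is minimal. By Theorem \ref{main}, this proves everything except the assertion for $n\le6$.

Consider the Euclidean problem with $H=0$ and $\phi=0$. It has no solution, so Proposition \ref{C0} applies. Let $z_j$, $I_j$ and $E$ be as there. Let $\chi_j\ge0$ be translates of a fixed smooth function of integral one, with support in $I_j$. Define measures on the unit ball bundle of $\Sp^n$ by
$$
\mu_j(\Psi)=\int_\Omega\Psi(x,X_j)\,\chi_j(z_j)\,W_j .
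$$
By (\ref{slab}), a subsequence converges to a measure $\mu$ carried by unit vectors over $\bar\Omega$.

In the product metric, the graph of $z_j$ has $\mathcal H=n\Theta$ where $z_j\in I_j$. For a $C^1$ vector field $Z$ on $\Sp^n$, the first variation formula applied to $\chi_j(t)Z$ gives
$$
\big|\mu_j\big(\dv Z-\<\nabla_XZ,X\>\big)\big|\le C\sup|Z|\;|\{z_j\in I_j\}|\to0 .
$$
Hence $\mu$ is a stationary $(n-1)$-varifold in $\Sp^n$. By the coarea formula and the lower semicontinuity of perimeter, its support contains $\partial^*E$.

We locate the support by a version of Frankel's theorem \cite{Fr}, using a test field of the kind employed in \cite{SW}. Near $\bar\Omega$ let $Z=\eta(d)\nabla d$, where $d$ is the signed distance and $\eta=(d_0-d)_+^2$. For unit vectors $X$ we have $|\nabla^2d(X,X)|\le C(1-\<X,\nabla d\>^2)$. If $d_0$ is small, then $\eta'\le-C\eta$. Together with the Riccati equation, this gives on $\bar\Omega$
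$$
\dv Z-\<\nabla_XZ,X\>\le\eta\,\Delta d\le-(n-1)\,\eta\,(H_\Gamma+d),
$$
where $H_\Gamma$ is evaluated at the nearest boundary point. Thus a stationary varifold supported in $\bar\Omega$ has no mass in $\{0<d<d_0\}$, nor on the part of $\Gamma$ where $H_\Gamma>0$.

In particular, the restriction of $\mu$ to $\{d\ge d_0\}$ is stationary. If it were nonzero, we could rotate it continuously until its support is at distance $d_0/2$ from $\Sp^n\setminus\Omega$, contradicting what we have just proved. Therefore $\partial^*E\subset\Gamma$. It follows that $E=\Omega$ up to a null set, and that $H_\Gamma\equiv0$.

Finally, if $\Omega$ is mean convex and exceptional, the cone over $\Gamma$ is minimal and minimizes area on one side. It is therefore stable. By Simons \cite{Si}, a stable minimal hypercone in $\R^{n+1}$, $n\le6$, that is smooth away from its vertex is a hyperplane. Hence $\Omega$ is a hemisphere.\qed

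\begin{remark}\label{holder}{\em
The theorem in \cite{DL} is stated for $H\in C^\alpha$, but its gradient estimate differentiates $H$. H\"older continuity is in fact not enough, even for vertical graphs in $\R^{n+1}$. The equation
$$
z^3+z|x'|^2=x_n+|x'|^2
$$
defines a $C^{1/3}$ function $z$, smooth away from the origin, with $z(0,x_n)=x_n^{1/3}$. Its graph is a smooth hypersurface. So its mean curvature $H(x)$ is of class $C^{1/3}$, and $H(0)=2(n-1)/n$. On a small ball about the origin we have $0<H<H_K$, and the boundary values are smooth. They become negative after subtracting a constant.

Suppose that $\tilde z$ is a $C^2$ solution with the same data. Then $z-\tilde z$ has no extremum at the origin, where its slope is infinite. The strong maximum principle gives $z=\tilde z$, which is impossible.
}\end{remark}

\end{document}
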